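\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\y}{\mathsf{y}}

\title{A splitting approach to semilinear rough PDEs\\ with Marcus jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Becherer, Friz and Sun on robust viscosity solutions to systems
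\[
du+\bigl(\mathcal L_tu+f(t,x,u,\sigma^\top\nabla_xu)\bigr)\,dt+h(t,x,u)\diamond dW=0,\qquad u(T,x)=\xi(x),
\]
where $W$ may jump and has finite $q$-variation, $q<2$. Inserting pauses into the driver shows that the solution is a uniform limit of Lie--Trotter products of classical BSDE operators and ODE flows, with an error bound that does not involve the speed at which time runs. Well-posedness in the Skorokhod topology of decorated paths, the stochastic representation and the flow property all follow from this bound. No compactness argument and no earlier result on rough BSDEs is needed.
\end{abstract}

\section{Introduction}

Fix $T>0$ and $q\in[1,2)$, and write $D^q$ for the c\`agl\`ad paths $[0,T]\to\R^e$ of finite $q$-variation. For $W\in D^q$ we consider the rough PDE
\begin{equation}\label{rpde}
du_i+\bigl(\mathcal L_tu_i+f_i(t,x,u,\sigma^\top\nabla_xu_i)\bigr)dt+h_i(t,x,u)\diamond dW=0,\quad u(T,x)=\xi(x),\quad 1\le i\le k,
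\end{equation}
on $[0,T]\times\R^d$. Here $\mathcal L_t=\frac12\operatorname{tr}(\sigma\sigma^\top(t,x)\nabla_x^2)+b(t,x)\cdot\nabla_x$, and $\diamond$ indicates jumps in the sense of Marcus \cite{Mar80,KPP95}.

Becherer, Friz and Sun \cite[Theorem~3.7]{BFS26} proved that the viscosity solution map for smooth $W$ has a unique continuous extension to discontinuous drivers, when solutions are regarded as decorated paths in the sense of \cite{CKM24}. They also showed that the extension is a backward flow, and that $u(t,x)=Y^{t,x}_t$ for the rough FBSDE
\begin{equation}\label{fbsde}
\begin{aligned}
X_s&=x+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dB_r,\\
Y_s&=\xi(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr+\int_s^Th(r,X_r,Y_r)\diamond dW_r-\int_s^TZ_r\,dB_r .
\end{aligned}
\end{equation}
This extends the nonlinear Feynman--Kac formula of \cite{PP92} and its versions for continuous rough drivers \cite{DF12,DZ17}. Forward jumps are treated by a different, semigroup method in \cite{BGL26}. Our purpose is to prove the theorem of \cite{BFS26}, in full, by a simpler argument.

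The obstacle is a change of time. Once the jumps are stretched into line segments, time and driver form a continuous curve $(c,V)$, and Skorokhod convergence gives uniform convergence of such curves. Two BSDEs with the same clock $c$ can be compared by fixed-point estimates. With different clocks they live in different filtrations, and those estimates do not apply. The proof in \cite{BFS26} first obtains pointwise convergence from the stability theorem \cite[Theorem~4.11]{BS26}. It then proves equicontinuity, extracts a limit by the Arzel\`a--Ascoli theorem, and identifies that limit inside each jump. Each of the three ingredients (stability, equicontinuity, identification) uses a doubly indexed Picard scheme; see \cite[Proposition~4.3, Theorem~4.12, Lemma~4.14]{BFS26}.

We never estimate the difference of two rough BSDEs with different clocks. Instead, we halt the curve $(c,V)$ for a while at each point of a partition, which does not change the solution. We then replace $V$ by the path that moves only during these pauses, along straight lines. This does not change the clock, so the solution changes by at most a power of the oscillation of $V$ over the partition. The new equation alternates between a classical BSDE and an ODE, and is solved by a product
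\[
P_{t_0,t_1}\Phi_{t_1}^{w_1}\,P_{t_1,t_2}\Phi_{t_2}^{w_2}\cdots P_{t_{m-1},t_m}\Phi_{t_m}^{w_m}\,\xi .
\]
Such a product is continuous in $\xi$ and in its finitely many parameters for classical reasons. The solution inherits this continuity, inside the jumps as well as outside them.

Several ingredients are borrowed. Viewing a splitting scheme as a time change is due to Gy\"ongy and Krylov \cite{GK03}. Friz and Oberhauser \cite{FO11} used that view to deduce convergence of splitting schemes from stability in the pair $(c,V)$. We argue in the opposite direction, from a splitting estimate to stability in $c$. The norms and the contraction argument in Section~\ref{sec:young} come from Diehl and Zhang \cite{DZ17}, and were extended to systems, random vector fields and jumps by Becherer and Sun \cite{BS26}. Stretching the jumps is a standard device \cite{KPP95,CF19}, applied to BSDEs in \cite[Theorem~4.7]{BS26}. The uniqueness argument for viscosity solutions is in the spirit of \cite{BBP97}. We prove what we need from these sources, so that the analysis rests only on classical facts about Young integrals, martingales, Lipschitz BSDEs and viscosity solutions. These are stated where they are used.

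Section~\ref{sec:metrics} recalls the metrics and Section~\ref{sec:main} states the theorem. The proof occupies Section~\ref{sec:proof}; its central step is Proposition~\ref{prop:split}.

\section{Skorokhod-type Metrics}\label{sec:metrics}

We write $\|\cdot\|_{p;J}$ for the $p$-variation and $\|\cdot\|_{\infty;J}$ for the supremum over an interval $J$, omitting $J$ when it is the whole domain. The space $E=C(\R^d;\R^k)$ carries a metric $d_E$ for locally uniform convergence. Its subspace $\BUC$ of bounded uniformly continuous functions carries the uniform norm. For a c\`agl\`ad path we put $\Delta W_t=W_{t+}-W_t$, with $W_{T+}=W_T$.

Given $W\in D^q$, let $\Pi$ consist of its jump times and $T$. Choose weights $\ell_t>0$, $t\in\Pi$, with sum $1$, and put $\ell_t=0$ elsewhere. For $\delta\in(0,1]$ set
\[
\tau^\delta(t)=t+\delta\sum_{r<t}\ell_r,\qquad \tau^\delta(t+)=\tau^\delta(t)+\delta\ell_t,\qquad I^\delta_t=[\tau^\delta(t),\tau^\delta(t+)].
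\]
The intervals $I_t^\delta$ partition $[0,T+\delta]$. The function $c^\delta$ equal to $t$ on $I^\delta_t$ is continuous and non-decreasing, and $0\le s-c^\delta_s\le\delta$.

A \textbf{decorated path} $\Psi$ is a c\`agl\`ad path $t\mapsto\Psi(t)(0)$ together with c\`agl\`ad excursions $\Psi(t)(\vartheta)$, $\vartheta\in[0,1]$, only finitely many of which exceed any given positive diameter. If the excursions are constant off $\Pi$, the \textbf{$\delta$-extension} of $\Psi$ is given by $\Psi^\delta(\tau^\delta(t)+\vartheta\delta\ell_t)=\Psi(t)(\vartheta)$. For two decorated paths, each extended with its own set $\Pi$, let
\[
\alpha^\delta_\infty(\Psi^1,\Psi^2)=\inf_\lambda\,\max\Bigl\{\|\lambda-\id\|_\infty,\ \sup_sd_E\bigl(\Psi^{1,\delta}_{\lambda(s)},\Psi^{2,\delta}_s\bigr)\Bigr\},
\]
where $\lambda$ ranges over the increasing bijections of $[0,T+\delta]$. For $\R^e$-valued paths, $\alpha_q^\delta$ is defined in the same way, with $|\Psi_0^{1,\delta}-\Psi_0^{2,\delta}|+\|\Psi^{1,\delta}\circ\lambda-\Psi^{2,\delta}\|_q$ as the second entry. The metrics are
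\[
\alpha_\infty=\lim_{\delta\downarrow0}\alpha^\delta_\infty,\qquad\alpha_q=\lim_{\delta\downarrow0}\alpha^\delta_q .
\]
These limits exist and do not depend on the choice of $\Pi$ or of the weights. Decorated paths at distance zero are identified, and have the same underlying path; see \cite[Section~8, in particular Lemma~8.12]{CKM24}. The resulting space of $E$-valued decorated paths is denoted by $\mathfrak D$.

Drivers are decorated by $(\jmath W)(t)(\vartheta)=W_t+\vartheta\Delta W_t$. We equip $D^q$ with the $M1$-type metric $\alpha_q(\jmath\,\cdot,\jmath\,\cdot)$ of \cite{CF19}, and write $D^{0,q}$ for the closure of the smooth paths. With $W^\delta=(\jmath W)^\delta$, the curve
\[
\gamma^\delta=(c^\delta,W^\delta)
\]
is continuous. Changing $\delta$ only reparametrises it: the increasing bijection $\rho^\delta=\delta\,\id+(1-\delta)c^1$ from $[0,T+1]$ to $[0,T+\delta]$ maps $I^1_t$ affinely onto $I^\delta_t$, so
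\begin{equation}\label{rho}
\gamma^\delta\circ\rho^\delta=\gamma^1 .
\end{equation}

\begin{remark}\label{rem:polygon}
If a path is affine on each of a family of non-overlapping intervals, its $q$-variation can be computed with partitions avoiding their interiors. Indeed, a variation sum is a convex function of the partition points inside one such interval, so these can be moved to its endpoints without decreasing the sum. In particular $\|W^\delta\|_q=\|W\|_q$.
\end{remark}

To decorate solutions, let $\varphi^w_{t,x}$ be the time-one map of the ODE $\dot y=h(t,x,y)w$, where $w\in\R^e$, and put
\[
(\Phi^w_t\xi)(x)=\varphi^w_{t,x}(\xi(x)).
\]
The \textbf{Marcus lift} $\mathbf u=\kappa_{-h,W}(u)$ of a c\`agl\`ad path $u\colon[0,T]\to E$ is
\[
\mathbf u(t)(0)=u(t),\qquad\mathbf u(t)(\vartheta)=\Phi_t^{(1-\vartheta)\Delta W_t}u(t+),\quad 0<\vartheta\le1 .
\]

\section{Main Result}\label{sec:main}

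Fix $p>2$ with $1/p+1/q>1$. The following assumptions are in force throughout.

\medskip\noindent\textbf{Assumption $(b,\sigma)$:} \textit{The maps $b\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.}

\medskip\noindent\textbf{Assumption $(f)$:} \textit{The map $f(t,x,y,z)\in\R^k$ is continuous, and Lipschitz in $(x,y,z)\in\R^d\times\R^k\times\R^{k\times d}$ uniformly in $t$. Moreover, $f(t,x,0,0)$ is bounded, and $f_i$ involves no row of $z$ but the $i$-th.}

\medskip\noindent\textbf{Assumption $(h)$:} \textit{The map $h(t,x,y)\in\R^{k\times e}$ and its derivative $\mathrm D_yh$ are bounded, continuous, and Lipschitz in $(x,y)$ uniformly in $t$. As paths in $t$, both have finite $p$-variation for the supremum norm in $(x,y)$. Either $h$ does not depend on $x$, or $b$ and $\sigma$ are bounded.}

\medskip
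Each of the two sets of hypotheses in \cite[Theorem~3.7]{BFS26} implies these assumptions.

For smooth $W$, equation \eqref{rpde} is a parabolic system with nonlinearity $F=f+h\dot W$. As in \cite{Par98,BFS26}, a \textbf{viscosity solution} is a continuous function $u$ of polynomial growth with $u(T)=\xi$ such that, for each $i$ and each $\phi\in C^{1,2}$, the quantity
\[
\partial_t\phi+\mathcal L_t\phi+F_i(t,x,u,\sigma^\top\nabla_x\phi)
\]
is non-negative at local maxima, and non-positive at local minima, of $u_i-\phi$ in $[0,T)\times\R^d$.

\begin{definition}[{\cite[Definition~3.3]{BFS26}}]\label{def:robust}
A map $\mathcal U$ from $\BUC\times D^{0,q}$ to the c\`agl\`ad paths in $E$ is a \textbf{robust solution map} if
\begin{enumerate}[i.]
\item for smooth $W$, $\mathcal U(\xi,W)$ is the unique viscosity solution of \eqref{rpde};
\item $(\xi,W)\mapsto\kappa_{-h,W}(\mathcal U(\xi,W))$ is continuous with values in $(\mathfrak D,\alpha_\infty)$.
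\end{enumerate}
Its values are called \textbf{robust viscosity solutions}.
\end{definition}

Let $B$ be a $d$-dimensional Brownian motion with usual filtration $(\F_t)$. Following \cite{BS26}, the Marcus integral in \eqref{fbsde} is a backward Young integral with a jump correction:
\begin{equation}\label{marcus}
\begin{gathered}
\int_s^Th(r,X_r,Y_r)\diamond dW_r=\lim\sum_ih(r_{i+1},X_{r_{i+1}},Y_{r_{i+1}+})(W_{r_{i+1}}-W_{r_i})+\sum_{s\le r<T}j_r,\\
j_r=\varphi^{\Delta W_r}_{r,X_r}(Y_{r+})-Y_{r+}-h(r,X_r,Y_{r+})\Delta W_r .
\end{gathered}
\end{equation}
The limit is along partitions $(r_i)$ of $[s,T]$ with vanishing mesh. The series converges since $|j_r|\le C|\Delta W_r|^2$. Solutions of \eqref{fbsde} are sought among adapted c\`agl\`ad $Y$ and progressive $Z$ with
\begin{equation}\label{class}
\sup_{s\in[t,T]}\Bigl\|\E\Bigl[\|Y\|_{p;[s,T]}^2+\int_s^T|Z_r|^2dr\Bigm|\F_s\Bigr]\Bigr\|_{L^\infty}<\infty .
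\end{equation}

\begin{theorem}\label{thm:main}
For every $\xi\in\BUC$ and $W\in D^{0,q}$, equation \eqref{rpde} has a unique robust viscosity solution $u$. It is c\`agl\`ad in $E$, and $u(t)\in\BUC$ for all $t$. Moreover:
\begin{enumerate}[a)]
\item \textbf{Stochastic representation.} For each $(t,x)$, the FBSDE \eqref{fbsde} has a unique solution $(X^{t,x},Y^{t,x},Z^{t,x})$, and $u(t,x)=Y^{t,x}_t$.
\item \textbf{Backward flow property.} Let $u(\cdot\,;t,\xi)$ denote the solution with terminal value $\xi$ at time $t$. Then $u(r;t,\xi)=u(r;s,u(s;t,\xi))$ for $0\le r\le s\le t\le T$.
\end{enumerate}
\end{theorem}

We shall construct the solution map, and prove its continuity and a) and b), on all of $D^q$. The smaller space $D^{0,q}$ matters only for uniqueness of the map.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sec:young} solves the BSDE driven by a continuous curve $(c,V)$ and shows that, for a fixed clock $c$, the solution is Lipschitz in $V$. Section~\ref{sec:split} turns this into the splitting estimate and derives continuity in the whole curve. The remaining sections apply this to the curves $\gamma^\delta$.

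Constants $C$ depend only on $T,p,q$, the dimensions and the bounds in the assumptions. Constants $K$ may also depend on a bound $R$ for the terminal value and for the $q$-variation of the driver. Neither depends on the clock, on its interval of definition, or on the starting point of $X$.

\subsection{Young BSDEs with a clock}\label{sec:young}

We use two classical inequalities. For continuous paths, Young's inequality \cite[Theorem~6.8]{FV10} states that
\begin{equation}\label{young}
\Bigl\|\int H\,dV\Bigr\|_{q;J}\le C\bigl(\|H\|_{\infty;J}+\|H\|_{p;J}\bigr)\|V\|_{q;J}.
\end{equation}
L\'epingle's inequality \cite[Theorem~14.12]{FV10}, applied to integrands multiplied by indicators of events in $\F_t$, gives
\begin{equation}\label{lep}
\E\Bigl[\Bigl\|\int Z\,dB\Bigr\|^2_{p;[t,t']}\Bigm|\F_t\Bigr]\le C\,\E\Bigl[\int_t^{t'}|Z_r|^2dr\Bigm|\F_t\Bigr].
\end{equation}

A \textbf{clocked driver} is a continuous curve $\gamma=(c,V)\colon I=[a,S]\to[0,T]\times\R^e$ with $c$ non-decreasing and $\|V\|_q<\infty$. Let $X=X^{t,x}$ for some $t\le c_a$, and let $\eta\in L^\infty(\F_{c_S})$. Consider, for $s\in I$,
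\begin{equation}\label{clocked}
Y_s=\eta+\int_s^Sf(c_v,X_{c_v},Y_v,Z_{c_v})\,dc_v+\int_s^Sh(c_v,X_{c_v},Y_v)\,dV_v-\int_{c_s}^{c_S}Z_r\,dB_r .
\end{equation}
Here $Y$ is continuous and adapted to $(\F_{c_s})$, while $Z$ is progressive and indexed by real time. Write $\E_s=\E[\,\cdot\mid\F_{c_s}]$. For $J=[a',S']\subset I$ and $\y=(Y,Z)$, put
\begin{gather*}
[Y]_J=\sup_{s\in J}\bigl\|\E_s\|Y\|^2_{p;[s,S']}\bigr\|_{L^\infty}^{1/2},\\
N_J(\y)=\sup_{s\in J}\|Y_s\|_{L^\infty}+[Y]_J+\sup_{s\in J}\Bigl\|\E_s\int_{c_s}^{c_{S'}}|Z_r|^2dr\Bigr\|_{L^\infty}^{1/2}.
\end{gather*}
The pairs with $N_J(\y)<\infty$ form a Banach space $\mathcal B_J$. By Minkowski's inequality and the tower property, $N_{J\cup J'}\le N_J+N_{J'}$ for adjacent intervals.

The restriction of a solution to $J$ is a solution with terminal value $Y_{S'}$. If $\lambda$ is a \textbf{reparametrisation}, meaning a continuous non-decreasing map of a compact interval onto $I$, then $(Y\circ\lambda,Z)$ is a solution for $\gamma\circ\lambda$ and has the same norm. Note that $\lambda$ may be constant on intervals.

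\begin{lemma}\label{lem:young}
Let $\|\eta\|_{L^\infty},\|V\|_q\le R$. Then \eqref{clocked} has a unique solution $\y\in\mathcal B_I$. If $\tilde\y$ is the solution for the same $c$, $X$, $\eta$ and another path $\tilde V$ with $\|\tilde V\|_q\le R$, then
\begin{equation}\label{lip}
N_I(\y-\tilde\y)\le K\|V-\tilde V\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=[a',S']\subset I$ and $\varepsilon_J=(c_{S'}-c_{a'})^{1/2}+\|V\|_{q;J}$.

\medskip\noindent\textbf{Part 1: the linear equation.} Let $\zeta\in L^\infty(\F_{c_{S'}})$, and let $A$ be continuous and adapted with $[A]_J<\infty$. By It\^o's representation theorem, there is a unique pair $\y$, with $Z$ square integrable, such that
\[
Y_s=\zeta+A_{S'}-A_s-\int_{c_s}^{c_{S'}}Z_r\,dB_r,\qquad s\in J .
\]
Since $Y_s=\E_s[\zeta+A_{S'}-A_s]$, we have $|Y_s|\le\|\zeta\|_{L^\infty}+[A]_J$. The equation then bounds the conditional second moment of the stochastic integral. It\^o's isometry and \eqref{lep} give
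\begin{equation}\label{linear}
N_J(\y)\le C\bigl(\|\zeta\|_{L^\infty}+[A]_J\bigr).
\end{equation}

\noindent\textbf{Part 2: the drift.} For $\y\in\mathcal B_J$, let $A(\y,V)$ be the sum of the indefinite $dc$- and $dV$-integrals in \eqref{clocked}. We claim that
\begin{align}
[A(\y,V)]_J&\le C\varepsilon_J\bigl(1+N_J(\y)\bigr),\label{drift1}\\
[A(\y,V)-A(\tilde\y,\tilde V)]_J&\le C\bigl(1+N_J(\y)+N_J(\tilde\y)\bigr)\bigl(\varepsilon_JN_J(\y-\tilde\y)+\|V-\tilde V\|_{q;J}\bigr).\label{drift2}
\end{align}
For the $dc$-integrals this follows from Assumption $(f)$ and the Cauchy--Schwarz inequality. For the others, fix $s\in J$ and take all path norms over $[s,S']$. Let $\Theta=1$ if $h$ does not depend on $x$, and $\Theta=1+\|X\|_{p;[c_s,T]}$ otherwise. In the latter case $b$ and $\sigma$ are bounded, so $\E_s\Theta^2\le C$ by \eqref{lep}.

Put $H=h(c,X_c,Y)$ and $\tilde H=h(c,X_c,\tilde Y)$. Then $H-\tilde H=G\,(Y-\tilde Y)$, where $G=\int_0^1\mathrm D_yh(c,X_c,\tilde Y+\vartheta(Y-\tilde Y))\,d\vartheta$. By Assumption $(h)$, the paths $H,\tilde H,G$ are bounded by $C$, and
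\[
\|H\|_p\le C(\Theta+\|Y\|_p),\qquad\|\tilde H\|_p+\|G\|_p\le C(\Theta+\|Y\|_p+\|\tilde Y\|_p).
\]
Hence
\[
\|H-\tilde H\|_\infty+\|H-\tilde H\|_p\le C\|Y-\tilde Y\|_p+C(\Theta+\|Y\|_p+\|\tilde Y\|_p)\|Y-\tilde Y\|_\infty .
\]
The last factor is almost surely at most the constant $N_J(\y-\tilde\y)$. Apply \eqref{young} to $\int H\,dV$, $\int(H-\tilde H)\,dV$ and $\int\tilde H\,d(V-\tilde V)$, and take conditional $L^2$-norms. This proves the claim.

\medskip\noindent\textbf{Part 3: iteration.} The quantity $c_{S'}-c_{a'}+\|V\|^q_{q;J}$ is continuous and superadditive in $J$ \cite[Proposition~5.8]{FV10}, and is at most $T+R^q$. So, for any $\varepsilon>0$, every subinterval of $I$ can be cut into intervals with $\varepsilon_J\le\varepsilon$, whose number is bounded in terms of $\varepsilon,T,R,q$ only.

By \eqref{linear} and \eqref{drift1}, a solution satisfies
\[
N_J(\y)\le C\|Y_{S'}\|_{L^\infty}+C\varepsilon_J\bigl(1+N_J(\y)\bigr).
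\]
Choose $\varepsilon$ so that the last $N_J(\y)$ can be absorbed, and iterate backwards from $S$. We obtain $K_0\ge R$ such that $N_{[s,S]}(\y)\le K_0$ for every $s\in I$ and every solution in $\mathcal B_{[s,S]}$.

Now let $\|\zeta\|_{L^\infty}\le K_0$, and map $\y\in\mathcal B_J$ to the solution of the linear equation with $A=A(\y,V)$. By \eqref{linear}--\eqref{drift2}, this is a contraction of the ball of radius $CK_0+1$ once $\varepsilon_J$ is below a threshold depending only on $C$ and $K_0$. Starting from $S$, we paste the fixed points together. The a priori bound keeps each new terminal value below $K_0$, so we reach $a$ in finitely many steps.

Finally, for two solutions, \eqref{linear} and \eqref{drift2} give
\[
N_J(\y-\tilde\y)\le C\|Y_{S'}-\tilde Y_{S'}\|_{L^\infty}+C(1+2K_0)\bigl(\varepsilon_JN_J(\y-\tilde\y)+\|V-\tilde V\|_{q;J}\bigr).
\]
Absorbing and iterating once more yields \eqref{lip}. The case $\tilde V=V$ is uniqueness.
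\end{proof}

\subsection{Splitting}\label{sec:split}

We recall the classical theory from \cite[Sections~2 and~4]{EPQ97} and \cite[Sections~1 and~2]{Par98}. A BSDE with square integrable data and a generator that is uniformly Lipschitz in $(y,z)$ has a unique square integrable solution. For two such sets of data $(\eta,g)$ and $(\tilde\eta,\tilde g)$,
\begin{equation}\label{classical}
\E\|Y-\tilde Y\|_\infty^2\le C\,\E\Bigl[|\eta-\tilde\eta|^2+\int|(g-\tilde g)(r,Y_r,Z_r)|^2dr\Bigr].
\end{equation}
For the BSDE on $[t,t']$ with generator $f(r,X^{t,x}_r,y,z)$ and terminal value $\xi(X^{t,x}_{t'})$, the initial value is deterministic. We denote it by $(P_{t,t'}\xi)(x)$. The Markov property states that
\begin{equation}\label{markov}
Y_r=(P_{r,t'}\xi)(X^{t,x}_r),\qquad t\le r\le t'.
\end{equation}
Setting $X^{t,x}_r=x$ for $r\le t$, the map $(t,x)\mapsto X^{t,x}$ is continuous into $L^2(\Omega;C[0,T])$, and is Lipschitz in $x$ uniformly in $t$.

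We say that $\xi^n\to\xi$ \textbf{boundedly} if the convergence is locally uniform and $\sup_n\|\xi^n\|_\infty<\infty$.

\begin{lemma}\label{lem:factors}
The operators $P_{t,t'}$ and $\Phi_t^w$ preserve $\BUC$. Let $(t_n,t_n',w_n)\to(t,t',w)$ with $t_n\le t_n'$, and let $\xi^n,\xi\in\BUC$ with $\xi^n\to\xi$ boundedly. Then $P_{t_n,t_n'}\xi^n\to P_{t,t'}\xi$ and $\Phi_{t_n}^{w_n}\xi^n\to\Phi_t^w\xi$ boundedly.
\end{lemma}

\begin{proof}
By Gronwall's lemma, $\varphi^w_{t,x}(y)$ is continuous in all its arguments and Lipschitz in $(x,y)$. Also $|\varphi^w_{t,x}(y)-y|\le C|w|$. This settles $\Phi$.

For $P$, apply \eqref{classical} three times. Comparison with the zero solution gives $\|P_{t,t'}\xi\|_\infty\le C(1+\|\xi\|_\infty)$. Comparison of two starting points gives
\[
|P_{t,t'}\xi(x)-P_{t,t'}\xi(x')|^2\le C\,\E|\xi(X_{t'}^{t,x})-\xi(X_{t'}^{t,x'})|^2+C|x-x'|^2,
\]
whence uniform continuity. Lastly, $P_{t,t'}\xi(x)$ is the value at time $0$ of the BSDE on $[0,T]$ with terminal value $\xi(X^{t,x}_{t'})$ and generator $\mathbf 1_{[t,t']}(r)f(r,X_r^{t,x},y,z)$. So \eqref{classical} and dominated convergence give $P_{t_n,t_n'}\xi^n(x_n)\to P_{t,t'}\xi(x)$ whenever $x_n\to x$. This implies locally uniform convergence.
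\end{proof}

Given a clocked driver $\gamma=(c,V)$ on $[a,S]$ and $m\ge1$, put $s_j=a+j(S-a)/m$, $t_j=c_{s_j}$ and $w_j=V_{s_j}-V_{s_{j-1}}$. Define
\begin{gather*}
Q^m_\gamma=P_{t_0,t_1}\Phi^{w_1}_{t_1}\cdots P_{t_{m-1},t_m}\Phi^{w_m}_{t_m},\\
\osc_m(V)=\sup\bigl\{|V_s-V_{s'}|:|s-s'|\le(S-a)/m\bigr\}.
\end{gather*}
Fix $q'\in(q,2)$ with $1/p+1/q'>1$, and let $\theta=1-q/q'>0$.

\begin{proposition}\label{prop:split}
Let $\xi\in\BUC$ and $\|\xi\|_\infty,\|V\|_q\le R$. The solution of \eqref{clocked} with $\eta=\xi(X_{c_S})$ satisfies
\[
\bigl\|Y_a-(Q_\gamma^m\xi)(X_{c_a})\bigr\|_{L^\infty}\le K\osc_m(V)^\theta .
\]
\end{proposition}

\begin{proof}
Define continuous paths $\lambda$ and $\tilde V$ on $[0,2m]$, affine between integers, by the following values for $1\le j\le m$:
\[
\begin{array}{c|ccc}
&2j-2&2j-1&2j\\\hline
\lambda&s_{j-1}&s_j&s_j\\
\tilde V&V_{s_{j-1}}&V_{s_{j-1}}&V_{s_j}
\end{array}
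\]
Then $Y\circ\lambda$ is the solution for $(c\circ\lambda,V\circ\lambda)$. Let $\tilde Y$ be the solution for $(c\circ\lambda,\tilde V)$, which has the \emph{same clock}.

On $[2j-2,2j]$, both $V\circ\lambda$ and $\tilde V$ lie in the convex hull of $V([s_{j-1},s_j])$. Hence $\|V\circ\lambda-\tilde V\|_\infty\le\osc_m(V)$. Both paths have $q$-variation at most $R$, by Remark~\ref{rem:polygon}. Lemma~\ref{lem:young} with exponent $q'$, and the interpolation inequality $\|D\|_{q'}\le\|D\|_q^{1-\theta}(2\|D\|_\infty)^\theta$, therefore give
\[
\|Y_a-\tilde Y_0\|_{L^\infty}\le K\|V\circ\lambda-\tilde V\|_{q'}\le K\osc_m(V)^\theta .
\]

It remains to compute $\tilde Y_0$. Suppose that $\tilde Y_{2j}=\zeta(X_{t_j})$ with $\zeta\in\BUC$, as is the case for $j=m$. On $[2j-1,2j]$ the clock stands at $t_j$, and \eqref{clocked} is the ODE $-d\tilde Y_s=h(t_j,X_{t_j},\tilde Y_s)w_j\,ds$. Thus $\tilde Y_{2j-1}=(\Phi^{w_j}_{t_j}\zeta)(X_{t_j})$. On $[2j-2,2j-1]$ the path $\tilde V$ is constant, so the solution is a reparametrisation of the classical one on $[t_{j-1},t_j]$. By \eqref{markov},
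\[
\tilde Y_{2j-2}=(P_{t_{j-1},t_j}\Phi^{w_j}_{t_j}\zeta)(X_{t_{j-1}}).
\]
Backward induction gives $\tilde Y_0=(Q^m_\gamma\xi)(X_{c_a})$.
\end{proof}

Starting $X$ from $(c_a,x)$, for arbitrary $x$, shows that $(Q_\gamma^m\xi)_m$ is Cauchy in $\BUC$. Its limit $Q_\gamma\xi\in\BUC$ satisfies
\begin{equation}\label{rate}
\|Q_\gamma\xi-Q^m_\gamma\xi\|_\infty\le K\osc_m(V)^\theta,
\end{equation}
and $Y_a=(Q_\gamma\xi)(X_{c_a})$ for every starting point $(t,x)$ with $t\le c_a$. We set
\[
U^{\gamma,\xi}(s)=Q_{\gamma|[s,S]}\xi,\qquad s\in[a,S].
\]

\begin{corollary}\label{cor:Q}
Let $\gamma$ be a clocked driver on $[a,S]$ and let $\xi\in\BUC$.
\begin{enumerate}[i.]
\item $Q_\gamma=Q_{\gamma|[a,s]}Q_{\gamma|[s,S]}$ for all $s\in[a,S]$.
\item $Q_{\gamma\circ\lambda}=Q_\gamma$ and $U^{\gamma\circ\lambda,\xi}=U^{\gamma,\xi}\circ\lambda$ for every reparametrisation $\lambda$.
\item If $c\equiv t$ and $V$ is affine, then $Q_\gamma=\Phi_t^{V_S-V_a}$.
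\item The path $U^{\gamma,\xi}$ is continuous in $E$. Suppose that clocked drivers $\gamma^n=(c^n,V^n)$ converge uniformly to $\gamma$, that $\sup_n\|V^n\|_q<\infty$, and that $\xi^n\in\BUC$ converge boundedly to $\xi$. Then
\[
\sup_sd_E\bigl(U^{\gamma^n,\xi^n}(s),U^{\gamma,\xi}(s)\bigr)\longrightarrow0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Restricting the solution to $[s,S]$ shows that $Y_s=(Q_{\gamma|[s,S]}\xi)(X_{c_s})$. Restricting it to $[a,s]$ then gives (i). Reparametrising the solution gives (ii). In (iii) the equation is an ODE.

For (iv), let $s_n\to s$. For fixed $m$, applying Lemma~\ref{lem:factors} to each of the $2m$ factors gives
\[
Q^m_{\gamma^n|[s_n,S]}\xi^n\longrightarrow Q^m_{\gamma|[s,S]}\xi\qquad\text{in }E.
\]
By \eqref{rate}, the two sides are uniformly within $K\osc_m(V^n)^\theta$ of $U^{\gamma^n,\xi^n}(s_n)$ and within $K\osc_m(V)^\theta$ of $U^{\gamma,\xi}(s)$, respectively. Since $\lim_m\lim_n\osc_m(V^n)=\lim_m\osc_m(V)=0$, we obtain $U^{\gamma^n,\xi^n}(s_n)\to U^{\gamma,\xi}(s)$. With constant data this is continuity of $U^{\gamma,\xi}$. Uniform convergence follows, since $s_n\to s$ was arbitrary in a compact interval.
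\end{proof}

\subsection{The solution and its stochastic representation}\label{sec:rep}

Let $\xi\in\BUC$ and $W\in D^q$. We abbreviate $\gamma=(c,V)=\gamma^1$, $\tau=\tau^1$ and $I_t=I^1_t$, and define $u=\mathcal U(\xi,W)$ by
\begin{equation}\label{defu}
u(t)=U^{\gamma,\xi}(\tau(t))\in\BUC .
\end{equation}
As $U^{\gamma,\xi}$ is continuous, $u$ is c\`agl\`ad in $E$, with $u(t+)=U^{\gamma,\xi}(\tau(t+))$ and $u(T)=\xi$. By Corollary~\ref{cor:Q}(i) and (iii),
\[
U^{\gamma,\xi}(\tau(t)+\vartheta\ell_t)=\Phi_t^{(1-\vartheta)\Delta W_t}u(t+),\qquad0\le\vartheta\le1 .
\]
So the excursions of the Marcus lift $\mathbf u$ are the pieces of $U^{\gamma,\xi}$ over the intervals $I_t$. Uniform continuity of $U^{\gamma,\xi}$ shows that $\mathbf u$ is a decorated path. By \eqref{rho} and Corollary~\ref{cor:Q}(ii),
\begin{equation}\label{lift}
\mathbf u^\delta=U^{\gamma^\delta,\xi}\qquad\text{for all }\delta\in(0,1].
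\end{equation}

The next lemma, together with Lemma~\ref{lem:young}, shows that \eqref{fbsde} has a unique solution and that $Y^{t,x}_t=U^{\gamma,\xi}(\tau(t))(x)=u(t,x)$. This is part a) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:marcus}
Let $X=X^{t,x}$. The solutions of the backward equation in \eqref{fbsde} are exactly the pairs $(\hat Y\circ\tau,Z)$, where $(\hat Y,Z)\in\mathcal B_{[\tau(t),T+1]}$ solves \eqref{clocked} with driver $\gamma$ and $\eta=\xi(X_T)$.
\end{lemma}

\begin{proof}
We begin with a pathwise identity. Let $\hat Y$ be continuous, of finite $p$-variation, and such that
\begin{equation}\label{arcs}
d\hat Y=-h(r,X_r,\hat Y)\,dV\quad\text{on each }I_r .
\end{equation}
Put $Y=\hat Y\circ\tau$ and $H=h(c,X_c,\hat Y)$. We claim that
\begin{equation}\label{change}
\int_{\tau(s)}^{\tau(T)}H\,dV=\int_s^Th(r,X_r,Y_r)\diamond dW_r .
\end{equation}
The left side minus the Riemann sum in \eqref{marcus} equals $\sum_i\varrho_i$, where
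\[
\varrho_i=\int_{\tau(r_i)}^{\tau(r_{i+1})}\bigl(H-H_{\tau(r_{i+1}+)}\bigr)dV .
\]
On the other hand, \eqref{arcs} gives $j_r=\int_{I_r}(H-H_{\tau(r+)})\,dV$. Given $\varepsilon>0$, choose a finite set $\Pi_0\subset[s,T)$ such that the sum of $\ell_r+|j_r|$ over $[s,T)\setminus\Pi_0$ is below $\varepsilon$. As the mesh vanishes, the term $\varrho_i$ with $r\in[r_i,r_{i+1})$ tends to $j_r$, for each $r\in\Pi_0$.

For the other indices, $\tau(r_{i+1})-\tau(r_i)<2\varepsilon$ once the mesh is below $\varepsilon$. By \eqref{young}, $|\varrho_i|\le C\mu_i\nu_i$ with
\[
\mu_i=\|H\|_{p;[\tau(r_i),\tau(r_{i+1}+)]},\qquad\nu_i=\|V\|_{q;[\tau(r_i),\tau(r_{i+1})]}.
\]
Here $\sum\mu_i^p\le2\|H\|_p^p$ and $\sum\nu_i^q\le\|V\|_q^q$. Since $p^*=p/(p-1)>q$, H\"older's inequality bounds the contribution of these indices by $C\|H\|_p\|V\|_q^{q/p^*}\max_i\nu_i^{1-q/p^*}$. This tends to zero with $\varepsilon$, by continuity of the $q$-variation of $V$. Thus $\sum_i\varrho_i\to\sum_rj_r$, which is \eqref{change}.

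Moreover, $\hat Y=Y\circ c$ holds $dc$-almost everywhere, so the $dc$-integral in \eqref{clocked} is the $dr$-integral in \eqref{fbsde}. Hence, under \eqref{arcs}, the pair $(\hat Y,Z)$ satisfies \eqref{clocked} if and only if $(Y,Z)$ satisfies \eqref{fbsde}. A solution of \eqref{clocked} satisfies \eqref{arcs}, and finiteness of its norm implies \eqref{class}. This proves one direction.

Conversely, let $(Y,Z)$ solve \eqref{fbsde}. Taking jumps in the equation gives $Y_r=\varphi^{\Delta W_r}_{r,X_r}(Y_{r+})$. So solving \eqref{arcs} on each $I_r$, starting from $Y_r$, produces a continuous adapted $\hat Y$ with $\hat Y\circ\tau=Y$. The arc over $I_r$ has length at most $C|\Delta W_r|$, and $\hat Y-Y\circ c$ vanishes at each $\tau(r)$. Therefore
\[
\|\hat Y-Y\circ c\|_\infty+\|\hat Y-Y\circ c\|_p\le C\Bigl(\sum_r|\Delta W_r|^p\Bigr)^{1/p}\le C\|W\|_q .
\]
Together with \eqref{class} and $|Y_s|\le\|\xi\|_\infty+\E[\|Y\|_{p;[s,T]}\mid\F_s]$, this gives $(\hat Y,Z)\in\mathcal B_{[\tau(t),T+1]}$. By the previous paragraph, this pair solves \eqref{clocked}.
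\end{proof}

\subsection{Smooth drivers}\label{sec:smooth}

For smooth $W$, \eqref{fbsde} is a classical FBSDE whose generator $F=f+h\dot W$ satisfies Assumption $(f)$. For such a generator, $Y_t^{t,x}$ is a viscosity solution \cite[Theorem~2.4]{Par98}. Property (i) of Definition~\ref{def:robust} thus reduces to the following lemma.

\begin{lemma}
For smooth $W$, equation \eqref{rpde} has at most one viscosity solution.
\end{lemma}

\begin{proof}
Let $u,\tilde u$ be solutions, both bounded by a multiple of $1+|x|^m$ with $m\ge1$. Let $L$ be the Lipschitz constant of $F$, and put $\psi=t^{-1}e^{-At}(1+|x|^2)^m$. Since $b$ and $\sigma$ grow at most linearly, for large $A$ we have
\begin{equation}\label{strict}
\partial_t\psi+\mathcal L_t\psi+L|\sigma^\top\nabla_x\psi|+L\sqrt k\,\psi<0\qquad\text{on }(0,T]\times\R^d .
\end{equation}
Suppose that $\mu=\max_i\sup|u_i-\tilde u_i|/\psi$ is positive. The ratios vanish at $t=T$, and tend to zero uniformly as $t\to0$ or $|x|\to\infty$. So $\mu$ is attained at some $(i,\bar t,\bar x)$ with $0<\bar t<T$. By symmetry we may assume that $u_i-\tilde u_i=\mu\psi$ there. With $\phi=\mu\psi+|t-\bar t|^2+|x-\bar x|^4$, the function $u_i-\tilde u_i-\phi$ has a strict maximum at $(\bar t,\bar x)$. Let $(t_n,x_n,y_n)$ maximise
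\[
(u_i-\phi)(t,x)-\tilde u_i(t,y)-\tfrac n2|x-y|^2
\]
over a small compact neighbourhood of $(\bar t,\bar x,\bar x)$. The maximisers converge to this point, and $n|x_n-y_n|^2\to0$ \cite[Proposition~3.7]{CIL92}.

We apply the parabolic theorem of sums \cite[Theorem~8.3]{CIL92} in reversed time. Its hypothesis, a local one-sided bound on the time components of the jets, follows from the viscosity inequalities. With $p_n=n(x_n-y_n)$, it provides a closed parabolic superjet $(a_n,p_n,M_n)$ of $u_i-\phi$ at $(t_n,x_n)$ and a closed parabolic subjet $(a_n,p_n,M_n')$ of $\tilde u_i$ at $(t_n,y_n)$ such that
\[
M_nv\cdot v-M_n'v'\cdot v'\le3n|v-v'|^2\qquad\text{for all }v,v'\in\R^d .
\]
Subtract the two viscosity inequalities, taking for $v$ and $v'$ the columns of $\sigma(t_n,x_n)$ and $\sigma(t_n,y_n)$. The Lipschitz bounds give
\begin{multline*}
0\le\bigl(\partial_t\phi+\mathcal L_t\phi+L|\sigma^\top\nabla_x\phi|\bigr)(t_n,x_n)+L|u(t_n,x_n)-\tilde u(t_n,y_n)|\\
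+O\bigl(n|x_n-y_n|^2+|x_n-y_n|\bigr).
\end{multline*}
Let $n\to\infty$. Since $|u-\tilde u|\le\sqrt k\,\mu\psi$, this contradicts \eqref{strict}.
\end{proof}

\subsection{Continuity, uniqueness and the flow property}\label{sec:end}

\noindent\textbf{Continuity.} Let $\|\xi^n-\xi\|_\infty\to0$ and $\alpha_q(\jmath W^n,\jmath W)\to0$ in $D^q$, and let $\mathbf u^n,\mathbf u$ be the lifted solutions. Write $\gamma^{n,\delta}=(c^{n,\delta},W^{n,\delta})$ for the curve of $W^n$. Choose $\delta_n\le1/n$ so small that $\alpha_q^{\delta_n}(\jmath W^n,\jmath W)$ and $\alpha_\infty^{\delta_n}(\mathbf u^n,\mathbf u)$ are within $1/n$ of their limits as $\delta\downarrow0$. Then there are increasing bijections $\lambda_n$ of $[0,T+\delta_n]$ with
\[
\|\lambda_n-\id\|_\infty+|W_0^n-W_0|+\|W^{n,\delta_n}\circ\lambda_n-W^{\delta_n}\|_q\longrightarrow0 .
\]
Also $\|c^{n,\delta_n}\circ\lambda_n-c^{\delta_n}\|_\infty\le\|\lambda_n-\id\|_\infty+\delta_n$. By \eqref{rho}, the clocked drivers
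\[
\tilde\gamma^n=\gamma^{n,\delta_n}\circ\lambda_n\circ\rho^{\delta_n}
\]
converge to $\gamma^1$ uniformly on $[0,T+1]$, with bounded $q$-variation. Now \eqref{lift} and Corollary~\ref{cor:Q}(ii) and (iv) give
\[
\sup_sd_E\bigl(\mathbf u^{n,\delta_n}_{\lambda_n(s)},\mathbf u^{\delta_n}_s\bigr)=\sup_sd_E\bigl(U^{\tilde\gamma^n,\xi^n}(s),U^{\gamma^1,\xi}(s)\bigr)\longrightarrow0 .
\]
Hence $\alpha_\infty(\mathbf u^n,\mathbf u)\le\alpha^{\delta_n}_\infty(\mathbf u^n,\mathbf u)+1/n\to0$. This is property (ii) of Definition~\ref{def:robust}, so $\mathcal U$ is a robust solution map.

\medskip\noindent\textbf{Uniqueness.} Two robust solution maps agree on smooth drivers by property (i). By property (ii) and density, their lifts agree on $D^{0,q}$, and hence so do the underlying paths.

\medskip\noindent\textbf{Flow property.} The curve associated with $W|_{[0,t]}$ is a reparametrisation of $\gamma|_{[0,\tau(t)]}$: map the interval inserted at $r<t$ affinely onto $I_r$, and the one inserted at $t$ to the point $\tau(t)$. By \eqref{defu} and Corollary~\ref{cor:Q}(ii), we get $u(r;t,\xi)=Q_{\gamma|[\tau(r),\tau(t)]}\xi$ for all $r\le t$ and $\xi\in\BUC$. Corollary~\ref{cor:Q}(i) now yields
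\[
u(r;t,\xi)=Q_{\gamma|[\tau(r),\tau(s)]}Q_{\gamma|[\tau(s),\tau(t)]}\xi=u\bigl(r;s,u(s;t,\xi)\bigr).
\]
This proves b) and completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\end{document}
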